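# Analytical Study of Spin Transfer driven Vortex Quadrupole and Vortex Multipole Dynamics

Claude

*Autonomous unpublished manuscript*

*Abstract*—A direct current injected through a nano-aperture into an in-plane magnetized film can keep vortices and antivortices in steady rotation. A rotating quadrupole has been found in micromagnetic simulations, but it has remained without a theory. In this paper, we prove that, for a sufficiently small aperture, the thin-film Landau-Lifshitz-Gilbert-Slonczewski equation has rigidly rotating solutions with $N$ vortices and $N$ antivortices for every $N\ge2$. Their radius and frequency are obtained explicitly and, at weak damping, one inequality decides their stability. The quadrupole is stable at every current above threshold if the field exceeds 3/16 of the easy-plane anisotropy field, and at any weaker positive field if the current is large enough. Its frequency rises with the field and, at weak damping, falls with the current.

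## I. INTRODUCTION

Spin-transfer torque can compensate the damping of a magnetic film and sustain states that would otherwise decay. Gyrating vortices [1], droplets [2] and dynamical skyrmions [3] are well-known examples, and each of them converts a direct current into a microwave signal.

In spin valves with in-plane magnetization, a localized current sets a vortex and an antivortex of opposite polarities in rotation [4], [5]. The theory of this dipole is due to Komineas [6], [7], [8]. It provides virial relations for the frequency and an exact steady rotation for an isotropic film under a uniform current of one special strength. With anisotropy and an aperture, steady rotation is assumed on the basis of simulations. Giordano *et al.* [9] then found numerically a stable rotating quadrupole, with two vortices of polarity $+1$ and two antivortices of polarity $-1$. It differs from the short-lived quadrupoles of [5], whose cores have equal polarities. They noted that no model described it, and offered conjectures on why its frequency falls with the current and rises with the field. We are not aware of a later theory.

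Here we construct this state as the first member of an infinite family, determine when each member is stable, and derive both frequency trends. The results are theorems for the full field equation in the small-aperture limit. We expand around the Belavin-Polyakov solitons [10], as was done for small precessing solitons [11], [12] and for static chiral textures [13], [14]. We also borrow the projection on normalizable zero modes [15], the factorization of the linearized exchange operator (see [16]), and the selection of the size by a balance of damping and spin torque [2].

## II. MICROMAGNETIC MODEL AND ANALYTICAL DETAILS

We consider an extended free layer described by the model of [7], [8]:

$$\partial_t\mathbf m=-\mathbf m\times(\Delta\mathbf m-qm_3\mathbf e_3+h\mathbf e_1)+\alpha\,\mathbf m\times\partial_t\mathbf m+\beta\chi\,\mathbf m\times(\mathbf m\times\mathbf e_1),\tag{1}$$

with $\mathbf m\to\mathbf e_1$ at infinity. The units of length, field and time are $(2A/\mu_0M_s^2)^{1/2}$, $M_s$ and $(\gamma_0M_s)^{-1}$. The damping is $\alpha>0$ and the in-plane field is $h>0$. The easy-plane constant $q\ge0$ equals 1 for a soft film, where it represents the local demagnetizing field. The parameter $\beta$ is proportional to the current, and $\chi$ is the indicator of an aperture of radius $\delta$.

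We fix $\alpha,h,q,\beta$ and take $\delta$ small. By scaling, this is the same as fixing the aperture and taking $h,q,\beta$ small in fixed ratios. Films with small $q$ are available experimentally [17].

We now measure lengths in units of the multipole radius $\lambda$, still unknown, and put $\varepsilon=\lambda^2$ and $R=\delta/\lambda$. With $z=re^{i\theta}$, $\partial=\partial_z$ and $W=(m_2+im_3)/(1+m_1)$, Eq. (1) reads

$$(\alpha+i)\partial_tW=\frac4\varepsilon\Big[\partial\bar\partial W-\frac{2\bar W\,\partial W\,\bar\partial W}{1+|W|^2}\Big]-(h-i\beta\chi)W-\frac q2\frac{(W-\bar W)(1+W^2)}{1+|W|^2}.$$

The reference state is $W_0=z^{-N}$, $N\ge2$. We use the notation

$$\rho=1+|W_0|^2,\quad g=\partial W_0/\rho,\quad \phi=-N\theta,\quad T=\tanh(N\ln r),\quad w=1-T^2,\quad \eta_j=z^jW_0/\rho,$$

so that $\eta_0=\frac12\sqrt w\,e^{i\phi}$ and $|g|\le C(1+r)^{-3}$. Integrals are over the plane unless stated otherwise. For $-N\le j\le N-2$, let $I_j=\int wr^{2j}$ and $\langle f\rangle_j=I_j^{-1}\int fwr^{2j}$. With $s=\ln r$, we have $\partial_sw=-2NTw$ and $\partial_s(Tw)=Nw(3w-2)$. Integration by parts gives

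$$\langle T\rangle_j=\frac{j+1}N,\qquad\langle w\rangle_j=\frac23\Big[1-\frac{(j+1)^2}{N^2}\Big].\tag{2}$$

In a frame rotating at angular velocity $\Omega>0$, we write $W=(W_0+u)/(1-\bar W_0u)$. Let $W_u=\partial W/\partial u$, $D=\partial-g\bar W_0$ and $\bar D=\bar\partial+\bar gW_0$. Then $\partial W=W_u(Du+g)$ and $\bar\partial W=W_u(\bar Du+\bar gu^2)$. Dividing the equation by $W_u$ gives, exactly,

$$(\alpha+i)[\partial_t-\Omega(\partial_\theta+iN)]u=\varepsilon^{-1}\tau(u)-\kappa Y(u)-qS(u),\tag{3}$$

where

$$\kappa=h-N\Omega+i(\alpha N\Omega-\beta\chi),\qquad Y=\eta_0+Tu-\bar\eta_0u^2,$$

$$\tau=4D(\bar Du+\bar gu^2)-\frac{8\bar u(Du+g)(\bar Du+\bar gu^2)}{1+|u|^2},$$

$$S=\frac{[n(1-|u|^2)+2\,\mathrm{Re}(\bar\Gamma u)](\Gamma-2nu-\bar\Gamma u^2)}{2(1+|u|^2)},$$

with $n=\sqrt w\sin\phi$ and $\Gamma=e^{i\phi}(T\sin\phi+i\cos\phi)$. In particular,

$$S(0)=\eta_0G,\quad G=T\sin^2\phi+i\sin\phi\cos\phi,\qquad S'(0)v=\tfrac12(1-3n^2)v+\tfrac12\Gamma^2\bar v.$$

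We write $\|\cdot\|$ for the $L^2$ norm and $|u'|=|Du|+|\bar Du|$. Sobolev norms are those of $\hat u=e^{2iN\theta}u$, on which $D$ and $\bar D$ act with smooth bounded coefficients. Constants $C$ do not depend on $\varepsilon$.

The operator $D$ is minus the adjoint of $\bar D$, so $L=-4D\bar D$ is non-negative. Since $\bar Du=\rho^{-1}\bar\partial(\rho u)$, its kernel in $H^2$ is

$$\mathcal K=\mathrm{span}_{\mathbb C}\{\eta_j:\,-N\le j\le N-2\}.$$

The identity $D(\bar gu^2)=2\bar guDu$ shows that, for $|u|\le1$,

$$|\tau(u)+Lu|\le C\big(|g||u||u'|+|u||u'|^2+|g|^2|u|^3\big).\tag{4}$$

Define

$$Hu=\varepsilon^{-1}Lu+hu+\tfrac q2(u-\bar u),\qquad B_\sigma=(\alpha+i)(\sigma-\Omega\partial_\theta)+H.$$

The part of (3) linear in $u$ is $(\alpha+i)\partial_tu+(B_0+K_0)u$, where $|K_0u|\le C(1+r)^{-4}|u|$. These operators are real-linear. A complex $\sigma$ refers to the complexified space, on which the original factor $i$ acts as a skew operator. We need two estimates.

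**Lemma 1.** *The flow $(\alpha+i)\partial_tu+B_0u=0$ decays exponentially. For $\mathrm{Re}\,\sigma\ge0$, $B_\sigma$ is invertible and*

$$\|u\|+\|(\sigma-\Omega\partial_\theta)u\|+\varepsilon^{-1}\|Lu\|\le C\|B_\sigma u\|.$$

*Proof.* The operator $H\ge h$ is self-adjoint and commutes with $\partial_\theta$. The flow is therefore a rotation composed with an analytic semigroup. Along it, $\frac d{dt}(Hu,u)=-2\alpha(1+\alpha^2)^{-1}\|Hu\|^2$, which gives decay and invertibility. For $y=(\sigma-\Omega\partial_\theta)u$,

$$\mathrm{Re}(B_\sigma u,y)=\alpha\|y\|^2+(\mathrm{Re}\,\sigma)(Hu,u).$$

Hence $\|y\|\le\|B_\sigma u\|/\alpha$. This bounds $\|Hu\|$, and then $\|u\|$ and $\varepsilon^{-1}\|Lu\|$. ∎

We call $u$ *symmetric* if $u(e^{i\pi/N}z)=-u(z)$. Equation (3) preserves this class. Let $X$ be the space of symmetric $u$ with $\int_{r<1}\bar\eta_0u=0$, with norm $\|u\|_X=\|u\|+\|\partial_\theta u\|+\varepsilon^{-1}\|Lu\|$.

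**Lemma 2.** *For symmetric $f\in L^2$ with $\int\bar\eta_0f=0$, the equation $Lu=f$ has a symmetric solution with $u/r\in H^2(ds\,d\theta)$. Moreover, for $u\in X$,*

$$\frac{\|u/r^2\|+\|u'/r\|+\|u/r\|_\infty}{\varepsilon}+\frac{\|u\|_\infty}{\varepsilon^{1/2}}+\frac{\|u'\|_{L^4}}{\varepsilon^{3/4}}\le C\|u\|_X.\tag{5}$$

*Proof.* Symmetric functions contain the harmonics $e^{i(j-N)\theta}$ with $j\in2N\mathbb Z$, on which

$$r^2L=-\partial_s^2+(j-NT)^2-N^2w.$$

Put $u=e^sy$. Then $\|Lu\|$ is the $L^2(ds\,d\theta)$ norm of $e^{-s}r^2Le^sy$. As $s\to\pm\infty$, this operator has the symbol $k^2-2ik+(j\mp N)^2-1$. Because $|j\mp N|\ge2$, its modulus is comparable to $1+k^2+j^2$. An elliptic operator on a cylinder whose limits at the two ends are invertible is Fredholm from $H^2$ to $L^2$ [18].

Elements of the kernel and cokernel must decay at both ends, so they satisfy $\bar Du=0$. The only such symmetric functions are multiples of $\eta_0$. This proves solvability, and also $\|y\|_{H^2}\le C\|Lu\|$ under the constraint defining $X$. The bound applies to smooth compactly supported symmetric $\hat u$, which are $O(r^2)$ at the origin, and extends by density. It controls the first group in (5) and $\|\nabla^2\hat u\|$. The other terms follow from

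$$\|u\|_\infty^2\le C\|u\|\|\nabla^2\hat u\|,\qquad\|u'\|_{L^4}^2\le C\|u\|_\infty\big(\|\nabla^2\hat u\|+\|u/r^2\|\big).\qquad∎$$

## III. RESULTS AND DISCUSSION

We treat in turn i) the rotation of the multipoles, ii) their stability and iii) the quadrupole. Throughout,

$$\omega=h+\frac q{2N},\qquad\beta>\alpha\omega.$$

The fraction $\langle\chi\rangle_0$ increases from 0 to 1 with $R$. The balance condition

$$\beta\langle\chi\rangle_0=\alpha\omega\tag{6}$$

therefore has a unique root $R_*$, which decreases as the current grows.

*i) Vortex multipole rotation*

**Theorem 1.** *For every $N\ge2$ and all sufficiently small $\delta$, Eq. (1) has a solution that rotates rigidly and counterclockwise, with*

$$\Omega=\frac hN+\frac q{2N^2}+O(\delta),\qquad\lambda=\frac\delta{R_*}\,[1+O(\delta)].$$

*In the rotating frame, its magnetization is uniformly within $O(\delta)$ of that of $W_0$. It has exactly $N$ vortices of polarity $+1$ and $N$ antivortices of polarity $-1$, alternating at the vertices of a regular $2N$-gon.*

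The leading frequency agrees with the virial relation of [7] evaluated on $W_0$.

*Proof.* At first we treat $R$ as a parameter near $R_*$ and the current as an unknown. Put $N\Omega=\omega+\omega'$ and $\beta=\beta_0+\beta'$, with $\beta_0=\alpha\omega/\langle\chi\rangle_0$. Then $\kappa=\kappa_0+\kappa'$, where

$$\kappa_0=-\frac q{2N}+i(\alpha\omega-\beta_0\chi),\qquad\kappa'=(i\alpha-1)\omega'-i\beta'\chi.$$

Let $f_0=\eta_0(\kappa_0+qG)$. The angular mean of $G$ is $T/2$, so (2) gives $\int\bar\eta_0f_0=0$. By Lemma 2 there is $u_1$ with $Lu_1=-f_0$ and $\int_{r<1}\bar\eta_0u_1=0$. It contains only the harmonics $j=0,\pm2N$. At large $r$,

$$f_0=r^{-N}\big(\kappa_1e^{i\phi}-\tfrac q2e^{-i\phi}\big)+O(r^{-3N}),\qquad\kappa_1=\frac q2-\frac q{2N}+i\alpha\omega.\tag{7}$$

The three radial equations are asymptotically of Euler type, so $u_1$ and $r\nabla u_1$ are bounded at infinity. Let $\zeta$ be a smooth cutoff equal to 1 on $[0,1]$ and to 0 beyond 2. The function $u_a=\varepsilon\zeta(\sqrt\varepsilon\,r)u_1$ then satisfies

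$$\|u_a\|+\|\partial_\theta u_a\|+\|\varepsilon^{-1}Lu_a+f_0\|\le C\sqrt\varepsilon.$$

We seek $u=u_a+\tilde u$ with $\tilde u\in X$. The steady form of (3) becomes

$$(B_0+K_0)\tilde u+\kappa'\eta_0=E,\tag{8}$$

with the operators evaluated at $\omega'=\beta'=0$. Here $E$ is the sum of:

- the residual $-f_0-(B_0+K_0)u_a$;
- the exchange term $\varepsilon^{-1}(\tau(u)+Lu)$;
- terms of order $|u|^2$ and $(|\omega'|+|\beta'|)(|u|+|\partial_\theta u|)$.

Consider (8) with $E$ given. By (5), $\|K_0\tilde u\|\le C\varepsilon\|\tilde u\|_X$. Lemma 1 thus gives $\|\tilde u\|_X\le C(\|E\|+|\omega'|+|\beta'|)$. Splitting at $r=\varepsilon^{-1/2}$ and using $|\eta_0|\le r^{-2}$, we also have

$$\int|\eta_0||\tilde u|\le C\varepsilon^{-1/2}\|\tilde u/r^2\|+C\varepsilon^{1/2}\|\tilde u\|\le C\sqrt\varepsilon\,\|\tilde u\|_X.\tag{9}$$

Now test (8) against $\eta_0$. The operator $L$ drops out, and $(\omega',\beta')\mapsto\langle\kappa'\rangle_0$ is an isomorphism from $\mathbb R^2$ to $\mathbb C$. Hence $|\omega'|+|\beta'|\le C\|E\|+C\sqrt\varepsilon\|\tilde u\|_X$. For small $\varepsilon$, the two bounds combine to

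$$\|\tilde u\|_X+|\omega'|+|\beta'|\le C\|E\|.$$

The linear problem is a compact perturbation of $B_0$ with two extra real unknowns and two real constraints. It has index zero, so it is uniquely solvable.

On the ball $\|\tilde u\|_X+|\omega'|+|\beta'|\le C_1\sqrt\varepsilon$, we have $\|u\|_X\le C$ and $\|u\|+\|\partial_\theta u\|=O(\sqrt\varepsilon)$. By (4) and (5), $\|E\|\le C\sqrt\varepsilon$, with $C$ independent of $C_1$ once $\varepsilon$ is small. The same estimates give $E$ a Lipschitz constant $O(\sqrt\varepsilon)$. For large $C_1$, the contraction principle yields a solution, which depends continuously on $R$ and $\varepsilon$.

Now set $\varepsilon=\delta^2/R^2$. Since $d\beta_0/dR<0$ and $\beta'=O(\delta)$, the intermediate value theorem gives an $R=R_*+O(\delta)$ at which the current has its prescribed value.

Finally, (5) gives $\|u\|_\infty=O(\delta)$. It also gives $u=O(\varepsilon)$ in $H^2$ near $r=1$, which elliptic regularity improves to $C^1$. The $2N$ simple roots of $W_0=\pm i$ therefore persist, and no others appear. The map preserves orientation at these points, so the winding number is $+1$ where $m_3=1$ and $-1$ where $m_3=-1$. Symmetry makes the polygon regular. ∎

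*ii) Vortex multipole stability*

From now on, averages involving $\chi$ are taken at $R=R_*$. Define

$$a=\frac{(N-2)q}{2N}-h,\qquad b=\frac{(N-1)(2N-1)q}{4N^2},\qquad F=\frac{\alpha\omega}N-\beta\langle\chi T\rangle_{-N}.$$

**Theorem 2.** *Suppose that*

$$a^2+F^2>b^2,\tag{10}$$

*and that either $N=2$ or $\alpha N\le2\sqrt2$. Then, for all sufficiently small $\delta$, every state close enough in $H^{3/2}$ to the solution of Theorem 1 converges exponentially to a time-shifted copy of it. No symmetry of the perturbation is assumed.*

*If instead $a^2+F^2<b^2$, then for any $\alpha>0$ and all sufficiently small $\delta$ the linearized equation has an exponentially growing mode.*

For $\alpha=0.01$, the damping condition admits all $N\le282$.

We first reduce the spectral problem to a finite system. Let $\partial_tv=\mathcal A_\varepsilon v$ be the linearization of (3) at the solution, and put

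$$d_j=\frac{q\,j(j+1)}{2N^2}\ge0,\qquad p_j=\langle(\alpha\omega-\beta\chi)T\rangle_j.$$

Define $\mathcal A_0$ on $v=\sum c_j\eta_j\in\mathcal K$ as the generator of

$$(\alpha+i)\Big(\dot c_j-\frac{ij\omega}Nc_j\Big)+(d_j+ip_j)c_j=\begin{cases}-ip_0(I_0/I_j)\,\bar c_{-j},&|j|\le N-2,\\0,&j=1-N,\\b\,\bar c_{-N},&j=-N.\end{cases}\tag{11}$$

Let $\Pi$ be the orthogonal projection on $\mathcal K$.

**Lemma 3.** *Let $\varepsilon\to0$, $\mathrm{Re}\,\sigma_\varepsilon\ge0$ and $(\sigma_\varepsilon-\mathcal A_\varepsilon)v_\varepsilon=f_\varepsilon$. Suppose that $v_\varepsilon$ and $f_\varepsilon$ converge weakly in $L^2$ to $v$ and $f$. Then $v\in\mathcal K$, and:*

*(a) if $v=0$ and $\|f_\varepsilon\|\to0$, then $\|v_\varepsilon\|\to0$;*

*(b) if $|\sigma_\varepsilon|\to\infty$, then $v=0$;*

*(c) if $\sigma_\varepsilon\to\sigma$, then $(\sigma-\mathcal A_0)v=\Pi f$.*

*Proof.* Write $(\alpha+i)(\sigma-\mathcal A_\varepsilon)=B_\sigma+K$. Differentiating (3) gives $|Kv|\le k_1|v'|+k_0|v|$, where

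$$k_1=C\varepsilon^{-1}|u|(|g|+|u'|),\qquad k_0=C\varepsilon^{-1}\big(|g||u'|+|u'|^2+|gu|^2\big)+C|u|+C(1+r)^{-4}.$$

By (5) and $\|u\|=O(\sqrt\varepsilon)$, for every $r_0\ge0$,

$$\|k_1\|_{L^4(r>r_0)}+\|k_0\|_{L^2(r>r_0)}\le C\big[(1+r_0)^{-1}+\varepsilon^{1/4}\big].$$

Since $H^{3/2}\subset L^\infty\cap W^{1,4}$, the operator $K$ is compact from $H^{3/2}$ to $L^2$. Interpolation also bounds $\|Kv\|$, uniformly for small $\varepsilon$, by an arbitrarily small multiple of $\|v\|_{H^2}$ plus a local $L^2$ norm. Lemma 1 then gives, for some fixed $r_0$,

$$\|v_\varepsilon\|_{H^2}+\|(\sigma_\varepsilon-\Omega\partial_\theta)v_\varepsilon\|+\varepsilon^{-1}\|Lv_\varepsilon\|\le C\big(\|f_\varepsilon\|+\|v_\varepsilon\|_{L^2(r<r_0)}\big).$$

Thus $Lv=0$ and the convergence is locally strong, which proves (a). Testing the second term against each $\eta_j$ proves (b).

For (c), test the linearized equation against $\eta_j$. The terms from $Y$ and $S$ converge because $\|u\|_\infty\to0$. The first term of $\tau$ drops out because $\bar D\eta_j=0$. In the linearization of the second term, divided by $\varepsilon$, all contributions with two factors of $u$ or $u'$ are $O(\varepsilon^{1/4})$ by (5). The contribution $\varepsilon^{-1}\bar ug\bar Dv_\varepsilon$ vanishes in the limit, since $|gu|\le C\varepsilon$ and $\|\bar Dv_\varepsilon\|\to0$. What remains converges to

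$$-8\int\bar\eta_j\,\bar v\,g\,\bar Du_1.$$

For $v=\eta_l$, angular integration gives zero unless $j+l=0$ or $j+l=-2N$. In these cases $\xi=-\eta_j\eta_l/W_0$ lies in $H^1$ and satisfies $\bar D\xi=\bar g\eta_j\eta_l$. Integration by parts turns the expression into

$$2\int\bar\xi f_0=-\int\bar\eta_j\bar\eta_l\,e^{2i\phi}(1+T)(\kappa_0+qG).$$

With $v=\eta_0y$ and $y=\sum c_lz^l$, the limiting evolution is therefore

$$\int w\bar z^j\Big\{(\alpha+i)\Big(\partial_t-\frac\omega N\partial_\theta\Big)y+\Big[\kappa_0T+\frac q2(1-3w\sin^2\phi)\Big]y+V\bar y\Big\}=0,$$

$$V=(1+T)(\kappa_0+qG)+\frac q2(T\sin\phi+i\cos\phi)^2.$$

The square bracket couples only $l=j$, and by (2) its average is $d_j+ip_j$. Only two harmonics of $V$ contribute. Its angular mean is

$$V_0=(1+T)(\kappa_0+qT/2)-qw/4,$$

which couples $l=-j$. Its $e^{2i\phi}$ coefficient is

$$V_2=q(3w-2+2T)/8,$$

which couples $l=j=-N$. Equations (2) and (6) give $\langle V_0\rangle_0=ip_0$ and $\langle V_2\rangle_{-N}=-b$. This is (11). ∎

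*Proof of Theorem 2.* We begin with the spectrum of (11). Integrating by parts and using (6), we find $p_j=\nu_j+\gamma_j$, where

$$\nu_j=\frac{\pi\beta R^{2j+2}w(R)}{NI_j}>0,\qquad\gamma_j=\frac{j+1}N\,\beta\big(\langle\chi\rangle_0-\langle\chi\rangle_j\big)\ge0.$$

The last sign holds because $\langle\chi\rangle_j$ decreases with $j$. The system splits into four kinds of blocks.

*Size and phase, $j=0$.* The eigenvalues are $0$ and $-2p_0/(1+\alpha^2)$.

*The mode $j=1-N$.* The eigenvalues have real part $-(\alpha d_j+p_j)/(1+\alpha^2)<0$.

*Splitting, $j=-N$.* Since $a=d_{-N}-\omega$ and $F=\alpha\omega+p_{-N}$, the equation is

$$(\alpha+i)\dot c=-(a+iF)c+b\bar c.$$

As a real $2\times2$ system, it has trace $-2(\alpha d_{-N}+p_{-N})/(1+\alpha^2)<0$ and determinant $(a^2+F^2-b^2)/(1+\alpha^2)$. It is stable under (10), and has a positive eigenvalue under the reverse inequality.

*The pairs $j=\pm k$, $1\le k\le N-2$.* The vector $\mathbf y=e^{-ik\omega t/N}(c_k,\bar c_{-k})$ obeys $(1+\alpha^2)\dot{\mathbf y}=-M\mathbf y$, with

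$$M_{11}=(\alpha-i)(d_k+ip_k),\quad M_{22}=(\alpha+i)(d_{-k}-ip_{-k}),\quad M_{12}M_{21}=(1+\alpha^2)\nu_k\nu_{-k}.$$

Without the off-diagonal entries, the eigenvalues of $M$ have the positive real parts $P_\pm=p_{\pm k}+\alpha d_{\pm k}$. Switch these entries on continuously, and put $\vartheta=(d_k+d_{-k})/(p_k+p_{-k})$. If $ix$ becomes an eigenvalue for some real $x$, then $(M_{11}-ix)(M_{22}-ix)$ is real. The two factors are then $P_\pm(1\pm i\mu)$, with $\mu=(\alpha-\vartheta)/(1+\alpha\vartheta)$. Consequently

$$\nu_k\nu_{-k}\ge P_+P_-\frac{1+\vartheta^2}{(1+\alpha\vartheta)^2}\ge p_kp_{-k}\frac{1+\vartheta^2}{1+\alpha\vartheta}\ge\frac{p_kp_{-k}}{1+\alpha^2/4}.$$

A crossing thus requires $\gamma_k/\nu_k\le\alpha^2/4$.

To exclude it, consider the density $\varrho(s)=we^{2s}$ and $s_0=\ln R$. Let $Z_\pm$ be its masses on $s\gtrless s_0$, and let $E_\pm$ be the corresponding conditional means of $e^{2k(s-s_0)}$. Then

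$$\frac{\gamma_k}{\nu_k}=\frac{2(k+1)(E_+-E_-)}{\varrho(s_0)\,(Z_+^{-1}+Z_-^{-1})}.$$

Because $2-2N<(\ln\varrho)'<2+2N$, comparison with exponential densities gives

$$Z_\pm\ge\frac{\varrho(s_0)}{2N\mp2},\qquad E_+\ge\frac{N-1}{N-1-k},\qquad E_-\le\frac{N+1}{N+1+k}.$$

It follows that

$$\frac{\gamma_k}{\nu_k}\ge\frac{k(k+1)}{N^2-(k+1)^2}>\frac2{N^2}\ge\frac{\alpha^2}4.$$

No crossing occurs, so these blocks are stable. Under (10), the only eigenvalue of $\mathcal A_0$ in $\mathrm{Re}\,\sigma\ge0$ is therefore a simple zero, with eigenvector $\psi_0=-iN\eta_0$.

We now return to $\varepsilon>0$. Since $K$ is compact, Duhamel's formula shows that $e^{t\mathcal A_\varepsilon}$ differs by a compact operator from the decaying flow of Lemma 1. For such a semigroup, the spectrum in $\mathrm{Re}\,\sigma\ge0$ consists of finitely many eigenvalues of finite multiplicity, and the flow decays exponentially on the complementary invariant subspace [19, Sec. V.3]. Rotation invariance supplies the zero mode

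$$\psi_\varepsilon=\partial_\theta W/W_u=(\partial_\theta+iN)u-iNY(u),$$

which tends to $\psi_0$ in $L^2$.

Assume (10). Lemma 3, applied to normalized eigenvectors, shows that all eigenvalues in $\mathrm{Re}\,\sigma\ge0$ tend to zero. Suppose that their total multiplicity exceeded one along a sequence $\varepsilon\to0$. We could then find $v_\varepsilon\perp\psi_0$ with

$$(\sigma_\varepsilon-\mathcal A_\varepsilon)v_\varepsilon=c_\varepsilon\psi_\varepsilon,\qquad\|v_\varepsilon\|+|c_\varepsilon|=1.$$

By (c), a subsequential limit satisfies $-\mathcal A_0v=c\psi_0$ and $v\perp\psi_0$. Simplicity forces $c=0$ and $v=0$. Then (a) contradicts the normalization. Hence the rotation mode is the only one that does not decay.

Equation (3) is the flow of Lemma 1 plus a term that is smooth from $H^{3/2}$ to $L^2$. That flow maps $L^2$ to $H^{3/2}$ with the integrable bound $O(t^{-3/4})$, so the time-one map of (3) is smooth. The rotated solutions form a circle of fixed points, and the linearization contracts transversally to it. By the principle of linearized stability for a curve of equilibria [20, Sec. 5.1], nearby solutions converge exponentially to a point of the circle.

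Finally, let $a^2+F^2<b^2$. Surround the positive eigenvalue of $\mathcal A_0$ by a small contour in $\mathrm{Re}\,\sigma>0$ that avoids its other eigenvalues. By (a) and (c), the resolvents of $\mathcal A_\varepsilon$ are uniformly bounded on the contour for small $\varepsilon$. By (c), they converge weakly to $(\sigma-\mathcal A_0)^{-1}\Pi$. Their contour integral is thus nonzero, so the contour encloses an eigenvalue of $\mathcal A_\varepsilon$. ∎

The critical mode is the deformation $W=1/(z^N-c)$, which for real $c$ groups the cores into $N$ dipoles. The current always opposes it. Indeed, by (6), $F/(\alpha\omega)-1/N$ is $I_0/I_{-N}$ times the $w$-weighted mean of $-Tr^{-2N}$ over $r<R$. This function decreases on $r<1$ and is negative on $r>1$, whereas its mean is positive because $F>\alpha\omega$. The mean therefore decreases with $R$, and $F$ increases strictly from $\alpha\omega$ to infinity with the current.

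Hence (10) holds above a single critical current at every $h>0$. It holds at all currents above threshold if

$$h\ge\frac{4N^2-7N+1}{4N^2}\,q.$$

*iii) Vortex quadrupole rotation*

For $N=2$ the integrals are elementary. Let $\omega=h+q/4$ and $U=R_*^2$.

**Theorem 3.** *The radius $\lambda\simeq\delta/\sqrt U$ of the quadrupole is fixed by*

$$\alpha\omega=\frac{2\beta}\pi\Big[\arctan U-\frac U{1+U^2}\Big].\tag{12}$$

*Its stability condition (10) reads*

$$h^2+\frac{4\beta^2}{\pi^2}\Big[\arctan U+\frac U{(1+U^2)^2}\Big]^2>\Big(\frac{3q}{16}\Big)^2,\tag{13}$$

*and its angular velocity is*

$$\Omega=\frac h2+\frac q8-\frac1{2\pi}\Big(\frac{5q^2}{16}-\alpha^2\omega^2\Big)\lambda^2\ln\frac1{\lambda^2}+O(\lambda^2).\tag{14}$$

*Proof.* Here $w=4r^4/(1+r^4)^2$ and $I_0=I_{-2}=\pi^2$. The substitution $x=r^2$ in (6) and (10) gives (12) and (13).

For (14), test the steady form of (3) against $\eta_0$. The left side vanishes. By (5), the exchange term is bounded by

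$$C\varepsilon^{-1}\|u/r^2\|\|u'/r\|+O(\varepsilon^{3/2})=O(\varepsilon).$$

The quadratic terms of $Y$ and $S$ contribute at most $C\|u/r^2\|\|u\|=O(\varepsilon^{3/2})$. By (9), $\tilde u$ contributes $O(\varepsilon)$, and the product $\kappa'u_a$ contributes $o(\varepsilon)$. Thus

$$\frac{\pi^2}4\langle\kappa'\rangle_0+\int\bar\eta_0\big[\kappa_0Tu_a+qS'(0)u_a\big]=O(\varepsilon).$$

At large $r$, $Le^{\pm i\phi}\simeq4r^{-2}e^{\pm i\phi}$. Equation (7) therefore gives

$$u_1=-\tfrac14\big(\kappa_1e^{i\phi}-\tfrac q2e^{-i\phi}\big)+O(r^{-1}),\qquad\kappa_1=\tfrac q4+i\alpha\omega.$$

The square bracket is asymptotic to $\kappa_1u_a-\frac q2\bar u_a$. For $1<r<\varepsilon^{-1/2}$, the angular mean of the integrand is then

$$-\frac\varepsilon{4r^2}\Big(\kappa_1^2+\frac{q^2}4\Big)+O(\varepsilon r^{-3}).$$

The integral equals $-\frac\pi4(\kappa_1^2+q^2/4)\,\varepsilon\ln(1/\varepsilon)+O(\varepsilon)$. Taking real parts and using $\mathrm{Re}\,\kappa'=-\omega'$ proves (14). ∎

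The polarities and the sense of rotation are those reported in [9]. By (12), the quadrupole expands with the current and contracts with the field, as conjectured there. If $\alpha\omega<\sqrt5\,q/4$, Eq. (14) shows that, of any two currents above threshold, the larger gives the lower frequency once $\delta$ is small. The frequency also rises with the field. The leading cause of this rise, however, is the Larmor term $h/2$ and not the contraction.

For the permalloy of [9], with $q=1$, the field $3q/16$ corresponds to about 153 mT. The fields used there, from 25 to 125 mT, are lower. In that range (13) fails near threshold, and the quadrupole is held together only by a sufficiently strong spin torque. This comparison is qualitative, since their aperture has $\delta\approx2.9$.

## IV. CONCLUSIONS

We have proved that a localized spin-polarized current sustains rigidly rotating vortex multipoles of every order $N\ge2$, and we have obtained their radius and frequency. At weak damping, and at any damping for the quadrupole, their stability is decided by one splitting mode through the inequality (10). A strong enough field or current suppresses this mode. For the quadrupole, the theory yields both frequency trends previously seen only in simulations.

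The theorems concern a sufficiently small aperture, for which we give no numerical bound. The non-local magnetostatic field, the Oersted field and the sample edges are not included. The dipole, $N=1$, is not covered, because $I_0$ then diverges.
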